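\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Positive paths and rigid perturbations of annulus maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37C25, 37E30}
\keywords{Annulus maps, fixed points, positive paths}

\begin{abstract}
Consider a real-analytic area-preserving diffeomorphism of the closed annulus, with a lift which moves the upper boundary to the right and whose fixed point set is the lower boundary. Addas-Zanata and Salom\~ao proved that composing this lift with any small translation to the right destroys all its fixed points. We give a short proof of their theorem which needs no Brouwer theory. If the theorem failed, two positive paths, in the sense of Le Calvez and Wang, would show that one and the same angle is both non-negative and non-positive, although it is an odd multiple of $\pi$. The only results quoted are the curve selection lemma and Poincar\'e's recurrence theorem. We also obtain a smooth counterexample by conjugating a shear.
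\end{abstract}
\maketitle

\section{Introduction}

Take an area-preserving diffeomorphism of the closed disk whose only fixed point is the origin, with derivative equal to the identity there. One may ask:

\vspace{0.3cm}

{\bf (Q)} can the map be composed with a small rotation without creating new fixed points?

\vspace{0.3cm}

Addas-Zanata and Salom\~ao \cite{AS} blew up the origin and studied the resulting question on the annulus. They showed that the answer there depends on the regularity of the map. This note gives simpler proofs of their two theorems, for which we keep their notation.

\begin{defi}
\begin{enumerate}
\item Write $A=\R/\Z\times[0,1]$ for the annulus, $\tilde A=\R\times[0,1]$ for its universal cover, and $p_1,p_2$ for the coordinate functions on $\tilde A$.

\item For $k\in\{\infty,\omega\}$, the class ${\rm Diff}_0^k(A)$ consists of the area-preserving $C^k$-diffeomorphisms $f$ of $A$, homotopic to the identity, which have a lift $\tilde f$ with ${\rm Fix}(\tilde f)=\R\times\{0\}$ and
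\begin{equation}\label{twist}
p_1\circ\tilde f(x,1)>x\quad\text{for all }x\in\R.
\end{equation}

\item The symbol $\tilde f$ always stands for this lift, and $\tilde f_\epsilon:=\tilde f+(\epsilon,0)$.
\end{enumerate}
\end{defi}

The main theorem of \cite{AS} reads as follows.

\begin{theo}[Addas-Zanata and Salom\~ao]\label{main1}
For every $f\in{\rm Diff}_0^\omega(A)$ there is $\epsilon_0>0$ such that $\tilde f_\epsilon$ has no fixed point when $0<\epsilon<\epsilon_0$.
\end{theo}

\begin{remark}
In our proof, area may be any finite Borel measure which is positive on non-empty open sets, so every area form is allowed. The proof also covers the extension noted in \cite{AS}, where $f$ preserves both boundary circles and the condition ${\rm Fix}(\tilde f)=\R\times\{0\}$ is relaxed to ${\rm Fix}(\tilde f)\subset\R\times\{0\}$ and $p_1\circ\tilde f(x,0)\geq x$ for all $x$.
\end{remark}

Their second theorem says that analyticity cannot be dropped.

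\begin{theo}[Addas-Zanata and Salom\~ao]\label{main2}
There are $f\in{\rm Diff}_0^\infty(A)$ and positive numbers $\epsilon_k\to0$ such that every $\tilde f_{\epsilon_k}$ has a fixed point.
\end{theo}

The first step towards Theorem \ref{main1} is the same here as in \cite{AS}: if the theorem fails, analyticity yields a short curve $\gamma$ which rises from the lower boundary and is moved horizontally to the left. In \cite{AS}, which contains the only earlier proof we know, $\gamma$ is extended to a Brouwer line by the construction of Ker\'ekj\'art\'o \cite{K}. This involves translation arcs, free sides, base points, and deviations which force an unbounded line to become periodic. Three possible behaviours of the line are then excluded one by one.

We extend $\gamma$ to a \emph{positive path} instead, that is, a path on which no point is mapped to an earlier one. Such a path may cross itself and its image. For this reason its existence is a simple connectedness argument, and we can prescribe that it ends on the upper boundary. One positive path for the map and one for its inverse then give incompatible values for the angle of $\tilde f(z)-z$ along $\gamma$. We use neither Brouwer theory, nor the Jordan curve theorem, nor the Poincar\'e--Birkhoff theorem.

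Computing this angle twice is Birkhoff's idea \cite{B}. Positive paths were introduced by Le Calvez and Wang \cite{LW} to recast his proof of the Poincar\'e--Birkhoff theorem. The recurrence argument in Section \ref{SecPos}, the passage to a finite cover and the two-parameter angle computation in Section \ref{SecMain} are adapted from their work, and are proved here in full. What we add is that the path can be made to begin along a prescribed curve landing on a boundary of fixed points, and that this one curve can replace the twist condition on that boundary.

For Theorem \ref{main2} we use the half-turns on a sequence of shrinking disks from \cite{AS}. We conjugate a shear by them, which makes generating functions unnecessary.

\section{Construction of positive paths}\label{SecPos}

Throughout this section $M=\R/N\Z\times[0,1]$, where $N\geq1$ is an integer, and $X=\R/N\Z\times(0,1]$. We fix an area-preserving homeomorphism $h$ of $M$ which preserves each boundary circle and has no fixed point in $X$.

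\begin{defi}
\begin{enumerate}
\item[(a)] A continuous path $\sigma:[0,b]\to M$, $b>0$, is \emph{positive for $h$} if $\sigma(0)\notin X$, $\sigma((0,b])\subset X$, and
$$
h(\sigma(t))\neq\sigma(s)\quad\text{whenever } 0\leq s\leq t \text{ and } t>0.
$$

\item[(b)] A \emph{free box} is a product $D\subset X$ of two non-degenerate compact intervals such that $h(D)\cap D=\emptyset$.
\end{enumerate}
\end{defi}

Every point of $X$ has arbitrarily small neighbourhoods in $M$ which are free boxes. If $\sigma$ is positive, then so are its initial subpaths and the paths $h^k\circ\sigma$, $k\in\Z$.

\begin{prop}\label{proppos}
If $\gamma$ is positive for $h$, then there is a positive path for $h$ which agrees with $\gamma$ near $t=0$ and ends on the upper boundary of $M$.
\end{prop}

\begin{proof}
Call a positive path \emph{admissible} if it agrees near $t=0$ with $h^k\circ\gamma$ for some $k\geq0$. Initial subpaths and $h$-images of admissible paths are admissible. Moreover:
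\begin{itemize}
\item[$(*)$] an admissible path which ends in a free box $D$ and misses $h(D)$ stays admissible when it is prolonged inside $D$.
\end{itemize}
Indeed, the added points are mapped into $h(D)$, which the whole prolonged path misses.

Let $Y\subset X$ be the set of final points of admissible paths. We claim that \emph{a free box $D$ which meets $Y$ is contained in $Y$}. By $(*)$, it is enough to find an admissible path which meets $D$ and misses $h(D)$.

Take an admissible path ending in $D$, and stop it when it first meets $D\cup h(D)$. Call the result $\sigma$ and its final point $z$. If $z\in D$, we are done. Otherwise $z\in h(D)$ and $\sigma$ misses $D$. By positivity $h(z)$ is not on $\sigma$, so $z$ has a neighbourhood $D'$ which is a free box, is disjoint from $D$, and is such that $\sigma$ misses $h(D')$. Since $h(D)$ is the closure of its interior, $D'\cap h(D)$ has positive area. By Poincar\'e recurrence it contains a point $z'$ whose forward orbit returns to $h(D)$, and therefore visits $D$. Using $(*)$, prolong $\sigma$ inside $D'$ to an admissible path $\sigma'$ ending at $z'$.

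The path $\sigma'$ misses $D$, but one of its forward iterates meets $D$. Let $m\geq1$ be least such that $h^m\circ\sigma'$ meets $D$. As $h^{m-1}\circ\sigma'$ misses $D$, the admissible path $h^m\circ\sigma'$ misses $h(D)$. This proves the claim.

By the claim, the non-empty set $Y$ is open and closed in $X$, so $Y=X$. Hence some admissible path ends on the upper boundary. It agrees near $t=0$ with some $h^k\circ\gamma$, and its image under $h^{-k}$ is the required path.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{SecMain}

We recall the curve selection lemma (see \cite{Lo}, and \cite[\S3]{Mi} for the algebraic case). \emph{Suppose that, near a point $\bar z$, a set $S\subset\R^2$ is defined by finitely many equations and strict inequalities between functions which are real-analytic in a neighbourhood of $\bar z$. If $\bar z\in\overline S\setminus S$, then there is a real-analytic curve $\gamma:[0,\delta)\to\R^2$ with $\gamma(0)=\bar z$ and $\gamma(t)\in S$ for $t>0$.}

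Assume that Theorem \ref{main1} fails for some $f\in{\rm Diff}_0^\omega(A)$. The next lemma, which corresponds to \cite[Lemma 3.1]{AS}, is our only use of analyticity.

\begin{lemma}\label{lemcurve}
There is a path $\gamma:[0,1]\to\tilde A$ such that $p_2\circ\gamma$ is strictly increasing, $p_2(\gamma(0))=0$, and
\begin{equation}\label{left}
\tilde f(\gamma(t))-\gamma(t)\in(-\infty,0)\times\{0\}\quad\text{for all }t\in(0,1].
\end{equation}
\end{lemma}

\begin{proof}
Write $\tilde f(z)-z=(u(z),v(z))$. There are $\epsilon_n\to0^+$ and $z_n\in\tilde A$ with $u(z_n)=-\epsilon_n$ and $v(z_n)=0$. No $z_n$ lies on the lower boundary, so all of them belong to
$$
S=\{p_2>0,\ u<0,\ v=0\}.
$$
Since $u$ and $v$ are $1$-periodic in $x$, we may assume that $z_n$ converges. The limit $\bar z$ is fixed by $\tilde f$, so $p_2(\bar z)=0$. Let $\gamma$ be given by the curve selection lemma. The analytic function $p_2\circ\gamma$ vanishes at $0$ and is positive for $t>0$, so it increases strictly near $0$. Now restrict and reparametrize $\gamma$.
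\end{proof}

The vector $\tilde f(z)-z$ does not vanish on the simply connected set $\R\times(0,1]$. By \eqref{twist} it has there a continuous argument $\theta$, with real values, which is zero on $\R\times\{1\}$. By \eqref{left}, $\theta$ takes a constant value on $\gamma((0,1])$, say
\begin{equation}\label{odd}
\theta_0\in\pi+2\pi\Z.
\end{equation}
We shall contradict this by showing that $\theta_0\in[0,\pi]$ and $\theta_0\in[-\pi,0]$.

Choose an integer $N>\max|p_1\circ\tilde f-p_1|$, and let $h$ be the map induced by $\tilde f$ on $M=\R/N\Z\times[0,1]$. It preserves area and both boundary circles. By the choice of $N$, its fixed points lift to fixed points of $\tilde f$, so it has none in $X$. The projection of $\gamma$ to $M$ is positive both for $h$ and for $h^{-1}$: each of its points in $X$ is moved by $h$ to a different point of the same height, while the path takes each height at most once.

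Apply Proposition \ref{proppos} to $h$ and to $h^{-1}$, and lift the resulting paths. After reparametrizing away from $t=0$, we have paths $\sigma_+,\sigma_-:[0,1]\to\tilde A$ which agree with $\gamma$ on some interval $[0,a]$, $0<a<1$, stay in $\R\times(0,1]$ for $t>0$, and end on $\R\times\{1\}$. Positivity implies that the vectors
$$
V_+(s,t)=\tilde f(\sigma_+(t))-\sigma_+(s),\qquad
V_-(s,t)=\tilde f(\sigma_-(s))-\sigma_-(t)
$$
do not vanish on the trapezoid
$$
Q=\{(s,t):0\leq s\leq t,\ a\leq t\leq1\}.
$$
Since $Q$ is convex, $V_\pm$ has a continuous argument $\Theta_\pm$ on $Q$ with $\Theta_\pm(1,1)=0$. On the side $s=t$ we have $\Theta_\pm(t,t)=\theta(\sigma_\pm(t))$, because these are continuous arguments of the same vector and agree at $t=1$. In particular
$$
\Theta_+(a,a)=\theta_0=\Theta_-(a,a).
$$

The other three sides of $Q$ also join $(1,1)$ to $(a,a)$. On each of them the vertical component of $V_+$ is $\geq0$ and that of $V_-$ is $\leq0$:
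\begin{itemize}
\item on $t=1$, because $\sigma_\pm(1)$ and its image have height $1$;
\item on $s=0$, because $\sigma_\pm(0)$ and its image have height $0$;
\item on $t=a$, because $\sigma_\pm=\gamma$ on $[0,a]$, the height increases along $\gamma$, and $\tilde f$ preserves the height of each point of $\gamma$.
\end{itemize}
Starting from the value $0$ at $(1,1)$, the function $\Theta_+$ therefore stays in $[0,\pi]$ along these sides, and $\Theta_-$ stays in $[-\pi,0]$. At $(a,a)$ this gives $\theta_0=0$, contradicting \eqref{odd}. Theorem \ref{main1} is proved.\qed

\section{Proof of Theorem \ref{main2}}

For $k\geq0$ put $I_k=[2^{-k-1},2^{-k}]$, $c_k=(0,3\cdot2^{-k-2})$ and $r_k=2^{-k-3}$. The closed disk with centre $c_k$ and radius $r_k$ lies in the interior of the band $\R\times I_k$. In this disk, rotate each circle centred at $c_k$ by an angle which depends smoothly on its radius $r$, is $\pi$ for $r\leq r_k/2$, and is $0$ for $r$ near $r_k$. Do the same in the translates of the disk by $\Z\times\{0\}$, and leave all other points fixed. This defines a smooth diffeomorphism $\psi$ of $\R\times(0,1]$ which preserves $dx\wedge dy$ and each band, commutes with the unit horizontal translation, and satisfies
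\begin{equation}\label{halfturn}
\psi(c_k+w)=c_k-w\quad\text{for }|w|\leq r_k/2.
\end{equation}

Given a smooth function $\tau:(0,1]\to(0,\infty)$, set
$$
T(x,y)=(x+\tau(y),y),\qquad \tilde f=\psi\circ T\circ\psi^{-1}.
$$
On each band, $\psi$ and $\psi^{-1}$ are smooth and periodic. Hence there is $\delta_k\in(0,r_k/2)$ such that
$$
\|\tau\|_{C^k(I_k)}\leq\delta_k\quad\Longrightarrow\quad\|\tilde f-{\rm id}\|_{C^k(\R\times I_k)}\leq2^{-k}.
$$
We choose $\tau$ so that the inequality on the left holds for every $k$. To do so, take a locally finite smooth partition of unity $(\beta_j)_{j\geq1}$ on $(0,1]$ with compact supports. Each support meets finitely many $I_k$, so there are $a_j>0$ with $\|a_j\beta_j\|_{C^k(I_k)}\leq2^{-j}\delta_k$ for all $j$ and $k$. Then $\tau=\sum_j a_j\beta_j$ will do.

Now $\tilde f-{\rm id}$ and each of its derivatives tend uniformly to zero as $y\to0$. Extended by the identity on $\R\times\{0\}$, the map $\tilde f$ is thus a smooth bijection of $\tilde A$ with Jacobian $1$. It commutes with the unit horizontal translation, so it induces an area-preserving diffeomorphism $f$ of $A$ homotopic to the identity. Being conjugate to $T$ on $\R\times(0,1]$, it has no fixed point there, and $\tilde f(x,1)=(x+\tau(1),1)$. Therefore $f\in{\rm Diff}_0^\infty(A)$.

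Finally let $\epsilon_k=\tau(p_2(c_k))$, so that $0<\epsilon_k<r_k/2$ and $\epsilon_k\to0$. By \eqref{halfturn},
$$
\tilde f(c_k)=\psi\bigl(c_k+(\epsilon_k,0)\bigr)=c_k-(\epsilon_k,0),
$$
and so $c_k$ is a fixed point of $\tilde f_{\epsilon_k}$.\qed

\end{document}
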